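\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem,hyperref}

\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\GG}{\mathfrak{G}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\Dp}{D^{\circ}}
\newcommand{\ep}{\varepsilon}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
{\theorembodyfont{\rmfamily} \newtheorem{rmk}[thm]{Remark}}
\numberwithin{equation}{section}
\newenvironment{pf}[1][Proof]{\noindent\textit{#1:} }{\hfill$\Box$\par\medskip}

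\begin{document}

\title{\textbf{Compact generation for moduli of flat connections on punctured curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an affine algebraic group over an algebraically closed field of characteristic zero. Raskin proved that the dg-category of quasi-coherent sheaves on the moduli of $G$-connections on the formal punctured disc is compactly generated when $G$ is reductive, and asked whether this holds for all $G$.

We prove two theorems. The first answers the question for every group: the category is compactly generated, or even dualizable, if and only if the identity component of $G$ is the product of a reductive group and a unipotent group. The second concerns $G$-connections on a smooth affine curve. There the category fails to be dualizable whenever the identity component of $G$ is not solvable. In particular, the global analogue of Raskin's theorem is false.
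\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The spectral side of the geometric Langlands correspondence with arbitrary ramification involves two moduli functors. One is the moduli $\Loc_G(\Dp)$ of $G$-connections on the formal punctured disc (see \cite{fg}), and the other is the moduli $\Loc_G(X)$ of $G$-connections on a smooth affine curve $X$. Irregular singularities are allowed in both. These functors are far from being algebraic stacks, and it is not clear that their categories of quasi-coherent sheaves have the finiteness properties familiar from the case of a proper curve \cite{ag}.

The basic result in this direction is due to Raskin \cite{ra}, who showed that $\QCoh(\Loc_G(\Dp))$ is compactly generated if $G$ is reductive or unipotent. In the introduction of that paper he asks whether the same is true for a general affine algebraic group, and notes that the answer is unknown already for $\mathbb{G}_m\ltimes\mathbb{G}_a$. Such groups cannot be avoided, since parabolic induction is expressed through $\Loc_P(\Dp)$ for parabolic subgroups $P$. Our first result settles the question.

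\begin{introthm}\label{ti1}
For an affine algebraic group $G$ the following are equivalent.
\begin{enumerate}
\item[(1)] The dg-category $\QCoh(\Loc_G(\Dp))$ is compactly generated.
\item[(2)] The dg-category $\QCoh(\Loc_G(\Dp))$ is dualizable.
\item[(3)] The identity component of $G$ is the direct product of a reductive group and a unipotent group.
\end{enumerate}
\end{introthm}

\noindent
Thus the answer is negative for $\mathbb{G}_m\ltimes\mathbb{G}_a$ and for every proper parabolic subgroup of a connected reductive group. The implication $(3)\Rightarrow(1)$ is a formal consequence of Raskin's results, and the new statement is $(2)\Rightarrow(3)$.

Our second result says that on an affine curve even reductivity does not help.

\begin{introthm}\label{ti2}
Let $X$ be a smooth connected affine curve and let $G$ be an affine algebraic group whose identity component is not solvable. Then $\QCoh(\Loc_G(X))$ is not dualizable. In particular it is not compactly generated.
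\end{introthm}

\noindent
This applies to $SL_2$ on the affine line. It shows that, for a non-abelian connected reductive group, the category of all quasi-coherent sheaves on $\Loc_G(X)$ cannot be equivalent to any compactly generated category of automorphic sheaves. We do not determine what happens for solvable groups on affine curves.

The two theorems have a common cause. We equip connections with lattices at the punctures, and find one connection with a lattice that has infinitely many specializations leaving every quasi-compact family. Locally these are resonant extensions with poles of growing order. Globally they are increasingly unstable bundles carrying Weber's equation. Sheaves supported near these specializations have a direct sum which is also their product, and this is incompatible with compactness. The difficulty is that the specializations all become the same point when the lattice is forgotten. To descend the argument we have to cut them out by equations which are constant, to infinite order, as the lattice moves. We obtain such equations from de Rham complexes, which are insensitive to the lattice and become perfect once the behavior at the punctures is fixed.

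Several ingredients have precedents. Drinfeld and Gaitsgory \cite{dg} showed that lack of quasi-compactness can destroy compact generation for $\mathcal{D}$-modules on an algebraic stack. Passing to lattices and using the ind-properness of the affine Grassmannian is the method of \cite{ra}, where resonances are also used to show that $\Loc_{\mathbb{G}_m\ltimes\mathbb{G}_a}(\Dp)$ is not locally of finite type. Perfectness of de Rham complexes with prescribed behavior at infinity goes back to Deligne's pairs of lattices \cite[II.6]{de1}, and is proved for framed families in any dimension in \cite{pt}; we prove directly the two variants that we need. The use of tensor powers in Section~\ref{s3} is taken from the proof of the thick subcategory theorem \cite{hs}.

\subsection*{Notations and conventions}
\addcontentsline{toc}{subsection}{Notations and conventions}

\begin{description}
\item[$k$] - an algebraically closed field of characteristic zero. All rings are ordinary commutative $k$-algebras, not necessarily noetherian.
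\item[$D(R)$] - the dg-category of complexes of $R$-modules. Tensor products and $\Hom$'s of complexes are derived.
\item[\emph{a prestack}] - an accessible functor from rings to groupoids.
\item[$\QCoh(Y)$] - the limit of the $D(R)$ over all $\Spec R\to Y$. It does not change if $Y$ is sheafified for the \'etale topology.
\item[$\Kos(I)$] - the Koszul dg-algebra on a finite set of generators of an ideal $I$. It is a perfect complex, and its cohomology is killed by $I$.
\item[$M/\ep$] - the cone of multiplication by $\ep$ on $M$.
\item[$G^{\circ}=L\ltimes U$] - a Levi decomposition of the identity component of $G$. The Lie algebras of $L$ and $U$ are $\fl$ and $\fu$.
\item[$\Gr_L$] - the affine Grassmannian of $L$, an ind-projective ind-scheme \cite{zh}. Its points are called lattices.
\end{description}

\section{A brief review of the known cases}\label{s1}

We first fix the moduli functors, and then explain the part of Theorem~\ref{ti1} that follows from \cite{ra}.

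\begin{df}
The prestack $\Loc_G(\Dp)$ sends $R$ to the groupoid whose objects are the connections $d+a\,dt/t$ with $a\in\mathrm{Lie}(G)\otimes R((t))$, and whose morphisms are the gauge transformations in $G(R((t)))$.

Let $X$ be a smooth connected affine curve with smooth compactification $\overline X$. The prestack $\Loc_G(X)$ sends $R$ to the groupoid of $G$-bundles on $X_R$ with a connection relative to $R$, whose underlying bundle is trivial on the punctured disc $\Spec R((t))$ at each point of $\overline X-X$.
\end{df}

\noindent
The first definition is that of \cite{ra}. The triviality condition in the second makes restriction to a puncture land in $\Loc_G(\Dp)$. By \cite{bl}, the \'etale sheafification of $\Loc_G(X)$ consists of the families which locally on the base come from a meromorphic connection on a $G$-bundle over $\overline X$.

\begin{thm}\label{traskin} {\em (Raskin; see \cite[Section~1]{ra})}
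If $L$ is reductive, then $\QCoh(\Loc_L(\Dp))$ is compactly generated. If $U$ is unipotent, then $\Loc_U(\Dp)\simeq\fu/U$.
\end{thm}

\noindent
Suppose that $G^\circ=L\times U$. The category $\QCoh(\fu/U)$ is compactly generated \cite{bfn}, hence dualizable, so tensoring with it commutes with limits. Therefore
$$\QCoh(\Loc_{G^\circ}(\Dp))\simeq\QCoh(\Loc_L(\Dp))\otimes\QCoh(\fu/U),$$
and this category is compactly generated. Since $R$ and $R((t))$ have the same idempotents, $\Loc_{G^\circ}(\Dp)\to\Loc_G(\Dp)$ is a torsor under the finite group $\pi_0(G)$. Pull-back along it is conservative, preserves colimits, and has a left adjoint. That left adjoint carries compact generators to compact generators. This proves $(3)\Rightarrow(1)$ in Theorem~\ref{ti1}. The implication $(1)\Rightarrow(2)$ holds for every dg-category.

\begin{rmk}
The following example is a guide to the converse. For $G=\mathbb{G}_m\ltimes\mathbb{G}_a$ consider
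$$d+\begin{pmatrix}\lambda&t^{-n}\\0&0\end{pmatrix}\frac{dt}{t}.$$
If $\lambda\neq n$, a unipotent gauge transformation removes the entry $t^{-n}$. So these families have the same generic point for all $n$. If $\lambda=n$, no such transformation lowers the order of the pole. The special points therefore escape to infinity, as long as we remember the lattice for the diagonal part.
\end{rmk}

\section{Preliminaries}

This section collects the general facts on quasi-coherent sheaves that are used in both proofs. They are standard or easy consequences of standard results.

\subsection{Supports}

A \emph{\bfseries closed subset} $Z$ of a prestack $Y$ assigns to each $\Spec R\to Y$ a closed subset of $\Spec R$ defined by a finitely generated ideal, compatibly with inverse images. It determines a triangle
$$\Gamma_Z\longrightarrow\OO\longrightarrow\OO[Z^{-1}]$$
in $\QCoh(Y)$, where $\OO[Z^{-1}]$ is the direct image of the structure sheaf of the complement. We have $\Gamma_Z\otimes\Gamma_{Z'}=\Gamma_{Z\cap Z'}$, and $\Gamma_{Z\cup Z'}=\Gamma_Z\oplus\Gamma_{Z'}$ if $Z$ and $Z'$ are disjoint.

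The objects that vanish outside $Z$ form a symmetric monoidal dg-category $\QCoh_Z(Y)$ with unit $\Gamma_Z$. An object of this category is dualizable if its pull-back to each $\Spec R$ is dualizable in the corresponding category.

For $Z=V(I)\subset\Spec R$ we write $\Gamma_I$ and $D_I(R)$. Recall that $\Gamma_I\otimes M=0$ if and only if $\Kos(I)\otimes M=0$. This is the case when $M\otimes R/I=0$, because $\Kos(I)$ is a finite extension of shifts of $R/I$-modules.

\begin{lem}\label{ldual}
Let $J\subset R$ be a finitely generated ideal and $M\in D_J(R)$. If $M\otimes R/J$ is perfect over $R/J$, then $M$ is dualizable in $D_J(R)$.
\end{lem}

\begin{pf}
The $\Kos(J)$-module $M\otimes\Kos(J)$ is bounded, and its base change to $H^0(\Kos(J))=R/J$ is perfect. It is therefore perfect over $\Kos(J)$ (see \cite[Section~2.7.3]{lu2}), and hence over $R$. As $\Kos(J)$ is self-dual up to a shift, the map
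$$\Hom(M,R)\otimes N\longrightarrow\Hom(M,N)$$
becomes an equivalence after tensoring with $\Kos(J)$, for every $N$. It thus becomes an equivalence after tensoring with $\Gamma_J$. This is the assertion, since the internal $\Hom$ of $D_J(R)$ is $\Gamma_J\otimes\Hom(-,-)$ and $\Hom(M,\Gamma_J)=\Hom(M,R)$.
\end{pf}

\subsection{Schur functors and jumps of cohomology}

For $a,b\geq0$ let $\Sch_{a,b}$ be the Schur functor of the rectangle with $a+1$ rows and $b+1$ columns. It is defined on $\QCoh(Y)$ and commutes with pull-backs and with the functors $\Gamma_Z\otimes-$. For a perfect complex $H$ over a field,
\begin{equation}\label{eschur}
\Sch_{a,b}(H)=0\quad\Longleftrightarrow\quad\dim H^{\mathrm{even}}\leq a\ \text{ and }\ \dim H^{\mathrm{odd}}\leq b,
\end{equation}
where $H^{\mathrm{even}}$ and $H^{\mathrm{odd}}$ are the total even and odd cohomology (see \cite[Corollaire~1.9]{de2}).

\begin{prop}\label{pschur}
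Let $J\subset I$ be finitely generated ideals of $R$, let $K\in D_I(R)$, and put $\Sch=\Sch_{a,b}$. Suppose that $K\otimes R/J\simeq\Gamma_I\otimes K'$ for a perfect complex $K'$ over $R/J$. Suppose also that the support of $\Sch(K')$ lies in a disjoint union $V(I)\sqcup V(I')$, with $I'$ finitely generated. Then $\Sch(K)\otimes R/J$ is perfect over $R/J$, and $\Sch(K)$ is dualizable in $D_J(R)$.
\end{prop}

\begin{pf}
We have $\Sch(K)\otimes R/J\simeq\Gamma_I\otimes\Sch(K')$, which is a direct summand of the perfect complex $\Sch(K')$. Now apply Lemma~\ref{ldual}.
\end{pf}

\subsection{Ind-proper fibrations}

Let $\GG=\mathrm{colim}_i\,\GG_i$ be an increasing union of proper $k$-schemes along closed embeddings. We call $q:Y'\to Y$ an \emph{\bfseries ind-proper fibration with fiber $\GG$} if, for every affine $S\to Y$, the pull-back $Y'\times_YS$ is isomorphic to $\GG\times S$ over $S$.

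\begin{lem}\label{lsharp}
For an ind-proper fibration $q$, the functor $q^*$ has a left adjoint $q_\sharp$, which commutes with base change to affine schemes.
\end{lem}

\begin{pf}
Let $p_i:\GG_i\times S\to S$ be the projection. If $F$ is a perfect complex on $\GG_i\times S$, then $p_{i*}(F^\vee)$ is perfect, and its dual corepresents $\Hom(F,p_i^*(-))$. Extending by colimits gives a left adjoint $p_{i\sharp}$ of $p_i^*$, compatible with base change in $S$. On $\GG\times S$ the left adjoint is $F\mapsto\mathrm{colim}_i\,p_{i\sharp}(F|_{\GG_i\times S})$, which is again compatible with base change. These functors therefore pass to the limit over $S\to Y$ (see \cite[Corollary~4.7.4.18]{lu1}).
\end{pf}

\subsection{Dualizable dg-categories}

Dualizability will be used only through the following property.

\begin{lem}\label{lsmall}
Suppose that $\QCoh(Y)$ is dualizable. Let $Q\in\QCoh(Y)$, let $y$ be a field valued point of $Y$, and let $\delta\in H^0(y^*Q)$. There is a morphism $f:P\to Q$ such that:
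\begin{enumerate}
\item[(1)] $\delta$ lies in the image of $H^0(y^*P)$;
\item[(2)] for every morphism $Q\to\bigoplus_nA_n$, the composite $P\to Q\to A_n$ is zero for all but finitely many $n$.
\end{enumerate}
\end{lem}

\begin{pf}
By \cite[Proposition~D.7.3.1]{lu2} there are a compactly generated dg-category $\mathcal{T}$ and colimit preserving functors $i:\QCoh(Y)\to\mathcal{T}$ and $r:\mathcal{T}\to\QCoh(Y)$ with $ri\simeq\mathrm{id}$. Write $i(Q)$ as a filtered colimit of compact objects $P_\alpha$. Then $Q=\mathrm{colim}\,r(P_\alpha)$, so (1) holds for some $P=r(P_\alpha)$. The map $P_\alpha\to\bigoplus_ni(A_n)$ factors through a finite sum, and applying $r$ gives (2).
\end{pf}

\section{An obstruction to dualizability}\label{s3}

We now isolate the argument common to Theorems~\ref{ti1} and~\ref{ti2}. In the statement below, (a) provides specializations of a single point, (b) says that they escape to infinity, and (c) says that the objects cutting them out are constant along the fibers of $q$.

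\begin{thm}\label{tcrit}
Let $q:Y'\to Y$ be an ind-proper fibration with fiber $\GG$. Let $Z$ be a closed subset of $Y'$ and $\eta$ a field valued point of $Z$. For each $n\geq1$ suppose given a dualizable object $B_n$ of $\QCoh_Z(Y')$, a closed subset $C_n$ of $Y'$, and a morphism $\sigma_n:\Spec R_n\to Y'$, where $R_n$ is a discrete valuation ring. Assume the following.
\begin{enumerate}
\item[(a)] The generic point of each $\sigma_n$ becomes isomorphic to $\eta$ over a common field extension.
\item[(b)] On every affine scheme over $Y'$, the object $B_n$ vanishes outside $C_n$ for all but finitely many $n$.
\item[(c)] For each $n$, let $z$ be the closed point of $\sigma_n$, with residue field $\kappa$, and let $\GG_\kappa$ be the fiber of $q$ over $q(z)$. Then $Z\cap\GG_\kappa$ is a disjoint union of closed subsets $Z^{1}\sqcup Z^{2}$, with $z\in Z^{1}$ and $Z^{1}\cap C_n=\varnothing$. Moreover, on $\GG_\kappa$ we have
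$$\Gamma_{Z^{1}}\otimes B_n\simeq\Gamma_{Z^{1}}\otimes_\kappa H$$
for some non-zero perfect complex $H$ over $\kappa$.
\end{enumerate}
Then $\QCoh(Y)$ is not dualizable.
\end{thm}

\begin{pf}
Put $Q=q_\sharp\Gamma_Z$. If $x:\Spec R\to Y'$ has image in $Z$, then $x^*\Gamma_Z=R$. The unit $\Gamma_Z\to q^*Q$ thus defines a class
$$\delta_x\in H^0((qx)^*Q),$$
compatible with base change and with isomorphisms of points.

Let $T_n\to\Gamma_Z$ be the fiber of the coevaluation $\Gamma_Z\to B_n\otimes B_n^\vee$. For $c\geq1$ put
$$A_{n,c}=\OO[C_n^{-1}]\otimes\mathrm{cone}\left(T_n^{\otimes c}\longrightarrow\Gamma_Z\right),$$
and let $a_{n,c}:\Gamma_Z\to A_{n,c}$ be the natural map. The cone vanishes on any open set where $B_n$ vanishes. So $A_{n,c}$ is zero on every affine scheme on which $B_n$ vanishes outside $C_n$.

\begin{lem}\label{ldetect}
Let $f:P\to Q$ be a morphism such that $\delta_\eta$ lies in the image of $H^0((q\eta)^*P)$. For every $n$ there is a $c$ with $q_\sharp(a_{n,c})\circ f\neq0$.
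\end{lem}

\begin{pf}[Proof of the lemma]
We drop the index $n$. Let $\ep$ be a uniformizer of $R$ and put $u=q\sigma$. By (a), $\sigma$ has image in $Z$. Membership in the image of a linear map is unaffected by field extension, so (a) also gives $p\in H^0(u^*P)$ and $j\geq0$ with
\begin{equation}\label{edelta}
f(p)=\ep^j\delta_\sigma.
\end{equation}

We work on $\GG_R=Y'\times_Y\Spec R$, of which $\sigma$ is a section. Regard $Z^1$ and $Z^2$ as closed subsets of $\GG_R$, and write $\Gamma_i=\Gamma_{Z^i}$. If $M$ is supported on $Z$, then $M/\ep^c$ is supported on $Z^1\sqcup Z^2$. Hence, naturally in $M$,
$$M/\ep^c\simeq(\Gamma_1\otimes M)/\ep^c\ \oplus\ (\Gamma_2\otimes M)/\ep^c.$$
Projection to the first summand gives $\pi_c:\Gamma_Z\to\Gamma_1/\ep^c$. Compose it with $\Gamma_1/\ep^c\to\OO/\ep^c$. By adjunction and Lemma~\ref{lsharp} we obtain
$$\tau_c:u^*Q\longrightarrow R/\ep^c.$$
The section $\sigma$ meets $Z^1$ in its closed point and misses $Z^2$. Therefore $\tau_c(\delta_\sigma)=1$.

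We claim that $\pi_c$ factors through $a_c$. Let $\theta:T_1\to\Gamma_1$ be the tensor product of $T\to\Gamma_Z$ with $\Gamma_1$. By (c), its restriction to $\GG_\kappa$ is the fiber of
$$\Gamma_1\otimes_\kappa(\kappa\longrightarrow H\otimes H^\vee).$$
This map is split injective because $H\neq0$, so $\theta$ is zero on $\GG_\kappa$. It follows that $T_1\to\Gamma_1/\ep$ is zero, that is, $\theta$ is divisible by $\ep$. Then $\theta^{\otimes c}$ is divisible by $\ep^c$, and the induced map $T_1^{\otimes c}/\ep^c\to\Gamma_1/\ep^c$ is zero. By naturality, the restriction of $\pi_c$ to $T^{\otimes c}$ factors through this map. So $\pi_c$ extends to the cone of $T^{\otimes c}\to\Gamma_Z$. Finally $\OO[C^{-1}]\otimes\Gamma_1=\Gamma_1$ because $Z^1\cap C=\varnothing$, and so $\pi_c$ extends to $A_c$, as claimed.

Consequently $\tau_c$ factors through $u^*q_\sharp(a_c)$. If $q_\sharp(a_c)\circ f=0$, then applying $\tau_c$ to \eqref{edelta} gives $\ep^j=0$ in $R/\ep^c$. This is false for $c>j$.
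\end{pf}

\noindent
We return to the theorem, and suppose that $\QCoh(Y)$ is dualizable. Choose $f:P\to Q$ as in Lemma~\ref{lsmall} for the class $\delta_\eta$. For each $n$ choose $c(n)$ as in Lemma~\ref{ldetect}. By (b), only finitely many of the $A_{n,c(n)}$ are non-zero on any affine scheme over $Y'$. Their direct sum in $\QCoh(Y')$ is therefore also their product, and the maps $a_{n,c(n)}$ assemble to a morphism $\Gamma_Z\to\bigoplus_nA_{n,c(n)}$. Applying $q_\sharp$ gives
$$Q\longrightarrow\bigoplus_nq_\sharp A_{n,c(n)}.$$
Every component of this morphism is non-zero on $P$, which contradicts Lemma~\ref{lsmall}(2).
\end{pf}

\section{Connections on the punctured disc}\label{s4}

Here we prove the implication $(2)\Rightarrow(3)$ of Theorem~\ref{ti1}. We assume that $L$ does not centralize $U$, and we apply Theorem~\ref{tcrit} to $Y=\Loc_G(\Dp)$.

\subsection{Logarithmic lattices}

The Lie algebra $\fu$ is generated by an $L$-stable complement of $[\fu,\fu]$. Hence $\fu/[\fu,\fu]$ has a non-trivial irreducible quotient $W$, and we get a surjection $G^\circ\to L\ltimes W$. Put $w=\dim W$.

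Fix a maximal torus and a Borel subgroup of $L$, and let $\xi\neq0$ be the highest weight of $W$. Choose a strictly dominant cocharacter $\mu$ with
$$m=\langle\xi,\mu\rangle>0.$$
If $\xi$ is non-trivial on the derived group, the sum of the positive coroots will do. Otherwise we add to this sum a suitable central cocharacter. The weight $\xi$ has multiplicity one, and $\langle\xi',\mu\rangle<m$ for all other weights $\xi'$ of $W$.

Let $Y'(R)$ be the groupoid of pairs consisting of a $G^\circ$-connection $d+a\,dt/t$ over $R((t))$ and a point of $\Gr_L(R)$. The gauge group acts on $\Gr_L$ through $L(R((t)))$. The forgetful map $q:Y'\to Y$ is an ind-proper fibration whose fiber is a finite disjoint union of copies of $\Gr_L$.

A point of $Y'(R)$ determines three things:
\begin{itemize}
\item an operator $\theta=t\partial_t+a_L$ on $W\otimes R((t))$, where $a_L$ is the $\fl$-component of $a$;
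\item a lattice $\Lambda\subset W\otimes R((t))$;
\item an element $b\in W\otimes R((t))$, the $W$-component of $a$.
\end{itemize}
Gauge transformations carry $\theta$ and $\Lambda$ to the corresponding objects, and do the same for $b$ modulo the image of $\theta$.

Call the point \emph{\bfseries logarithmic} if the $L$-connection has at most a simple pole on the given lattice. Equivalently, the covariant derivative along $t\partial_t$ preserves the lattice $\Lambda_V$ attached to a faithful representation $V$ of $L$. This is the vanishing of an $R[[t]]$-linear map $\Lambda_V\to t^{-r}\Lambda_V/\Lambda_V$ for some $r$, so it is a finitely presented closed condition.

On the logarithmic locus the residue defines a morphism to $\fc=\fl/\!\!/L$. Let $\fc_\mu\subset\fc$ be the image of the line $\mathbb{A}^1\mu$. It is a closed curve, since the map from a Cartan subalgebra to $\fc$ is finite. We define finitely presented closed sub-prestacks
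$$Z_n\subset Z\subset Y'\qquad(n\geq1)$$
as the preimages, in the logarithmic locus, of the class of $n\mu$ and of $\fc_\mu$ respectively. At a point of $Z$ lying over the class of $\lambda\mu$, the characteristic polynomial of $\theta$ on $t^i\Lambda/t^{i+1}\Lambda$ has the roots
\begin{equation}\label{eroots}
i+\lambda\langle\xi',\mu\rangle,
\end{equation}
where $\xi'$ runs over the weights of $W$ with multiplicities. On $Z_n$ this holds scheme-theoretically, with $\lambda=n$.

\begin{lem}\label{lC}
The field valued points of $Z_n$ at which
$$b\in\theta\big(W((t))\big)+t^{1-nm}\Lambda$$
form a closed subset $C_n$ of $Y'$. On any affine scheme over $Y'$, the subsets $C_n$ and $Z_n$ coincide for $n$ large.
\end{lem}

\begin{pf}
The condition is gauge invariant. Work on an affine scheme over $Z_n$, and choose $r\geq nm$ with $b\in t^{-r}\Lambda$. By \eqref{eroots}, $\theta$ is bijective on $W((t))/t^{-r}\Lambda$. On the vector bundle $t^{-r}\Lambda/t^{1-nm}\Lambda$ its characteristic polynomial is $T\,\Pi(T)$, with $\Pi\in k[T]$ and $\Pi(0)\neq0$. Indeed, the root $0$ occurs only for $i=-nm$ and $\xi'=\xi$. So $C_n$ is the zero set of the section $\Pi(\theta)b$ of this vector bundle.

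For the second assertion, note that on a given affine scheme over $Y'$ we have $b\in t^{1-nm}\Lambda$ for $n$ large.
\end{pf}

\subsection{The de Rham complex near a resonance}

Fix $n$ and a point of $Y'(R)$. Let $J\subset I$ be the ideals of $Z$ and $Z_n$ in $R$. For an $R$-module $M$ consider the complex, in degrees $0$ and $1$,
$$\mathsf{C}(M)=\big[\,W\otimes M((t))\xrightarrow{\ \theta^w\ }W\otimes M((t))\,\big].$$
We use $\theta^w$ rather than $\theta$ in order to see the whole generalized kernel of $\theta$. The functor $\mathsf{C}$ is exact, and we extend it to bounded complexes by totalization. In general $\mathsf{C}(R)$ does not commute with base change. We show that it does so along $Z_n$.

\begin{prop}\label{pfred}
The complexes $\Gamma_I\otimes\mathsf{C}(R)$ define an object $K_n$ of $\QCoh(Y')$. The object
$$B_n=\Sch_{w-1,w-1}(K_n)$$
is dualizable in $\QCoh_Z(Y')$.
\end{prop}

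\begin{pf}
Choose an integer $h$ greater than all the $|n\langle\xi',\mu\rangle|$. Over $R/J$ we have the perfect complex
$$K'=\big[\,t^{-h}\Lambda/t^h\Lambda\xrightarrow{\ \theta^w\ }t^{-h}\Lambda/t^h\Lambda\,\big].$$
For an $R/J$-module $M$ there are natural maps
\begin{equation}\label{ewindow}
\mathsf{C}(M)\longleftarrow\mathsf{C}_h(M)\longrightarrow K'\otimes_{R/J}M,
\end{equation}
where $\mathsf{C}_h(M)$ is the subcomplex with terms $t^{-h}\Lambda\otimes_{R[[t]]}M[[t]]$. They are quasi-isomorphisms if $IM=0$. Indeed, by \eqref{eroots}, $\theta$ is invertible over $R/I$ on $t^i\Lambda/t^{i+1}\Lambda$ for $|i|\geq h$, and the $t$-adic filtration is exhaustive and complete. In particular $\mathsf{C}$ commutes with direct sums of $R/I$-modules, up to quasi-isomorphism.

\begin{lem}\label{lbc}
The natural map $\mathsf{C}(R)\otimes_RM\to\mathsf{C}(M)$ is a quasi-isomorphism for every bounded complex $M$ whose cohomology is killed by $I$.
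\end{lem}

\begin{pf}[Proof of the lemma]
Write $\Delta(M)$ for the cone. It vanishes for perfect $M$, and so for $\Kos(I)$. Since $\Kos(I)$ is a finite extension of shifts of $R/I$-modules, $\Delta$ also vanishes on every direct sum $F$ of copies of $\Kos(I)$.

It is enough to treat $R/I$-modules. Suppose that $\Delta(M)$ lies in degrees $\leq j$ for all of them, which is true for $j=1$. Given such a module $M$, choose $F\to M$ surjective on $H^0$, with fiber $M'$. The cohomology of $M'$ is bounded, lies in degrees $\leq0$, and is killed by $I$. So $\Delta(M)=\Delta(M')[1]$ lies in degrees $\leq j-1$. The lemma follows by descending induction.
\end{pf}

\noindent
Let $R\to R'$ be a ring homomorphism, and apply the lemma to $\Kos(I)\otimes_RR'$. We find that $\mathsf{C}(R)\otimes_RR'\to\mathsf{C}(R')$ is an equivalence after tensoring with $\Kos(I)$, and hence after tensoring with $\Gamma_I$. This is the first assertion.

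For the second, the maps \eqref{ewindow} are quasi-isomorphisms for the complex $M=\Kos(I)\otimes_RR/J$. Together with base change, this gives $K_n\otimes R/J\simeq\Gamma_I\otimes K'$. By \eqref{eroots}, for $\lambda$ outside a finite subset of $k$ the generalized kernel of $\theta$ on $t^{-h}\Lambda/t^h\Lambda$ has the same dimension as the subspace of $W$ fixed by $\mu$. This dimension is less than $w$. By \eqref{eschur}, the support of $\Sch_{w-1,w-1}(K')$ therefore lies over finitely many closed points of $\fc$. We conclude by Proposition~\ref{pschur}.
\end{pf}

\subsection{Resonant specializations}

Since $B_n$ is supported on $Z_n$, Lemma~\ref{lC} gives condition (b) of Theorem~\ref{tcrit}. It remains to construct $\eta$ and the $\sigma_n$.

Let $\fu^\mu\subset\fu$ be the subspace fixed by $\mu$, and let $(\lambda,\zeta)$ be the generic point of $\mathbb{A}^1\times\fu^\mu$. We take for $\eta$ the connection
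$$d+(\lambda\mu+\zeta)\,dt/t$$
with the standard lattice. It is a point of $Z$.

Let $v$ be the generic point of $\fu$, with field $\kappa=k(\fu)$, and put $R_n=\kappa[\ep]_{(\ep)}$. Let $e\in\fl$ be a sum of non-zero root vectors, one for each negative simple root. We take for $\sigma_n$ the connection
$$d+(\ep\mu+e+v)\,dt/t$$
with the lattice $t^{n\mu}$.

\begin{prop}\label{plocal}
These data satisfy conditions {\em (a)} and {\em (c)} of Theorem~\ref{tcrit}.
\end{prop}

\begin{pf}
We begin with (a). Let $N^-\subset L$ be the unipotent subgroup generated by the negative roots. As $\mu$ is regular, $\ep\mu+e=\Ad(g)(\ep\mu)$ for some $g\in N^-(k(\ep))$. So
$$\ep\mu+e+v=\Ad(g)(\ep\mu+v'),$$
where $v'$ is again a generic point of $\fu$ over $k(\ep)$. Over $k(\ep)$ the morphism
$$U\times\fu^\mu\longrightarrow\ep\mu+\fu,\qquad(u,\zeta)\mapsto\Ad(u)(\ep\mu+\zeta),$$
has surjective differential at $(1,0)$, so it is dominant. After a field extension we may thus write $\ep\mu+v'=\Ad(u)(\ep\mu+\zeta)$, with $\zeta$ generic in $\fu^\mu$ over $k(\ep)$.

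The constant gauge transformation $gu$ fixes the lattice $t^{n\mu}$, because $\mu$ is dominant. So the generic point of $\sigma_n$ is isomorphic to $d+(\ep\mu+\zeta)\,dt/t$ with the lattice $t^{n\mu}$. In the frame $t^{n\mu}$ this becomes $d+((n+\ep)\mu+\zeta)\,dt/t$ with the standard lattice. This is $\eta$, with $\lambda=n+\ep$.

We turn to (c). The connection $q(z)$ is $d+(e+v)\,dt/t$, and we first find its logarithmic lattices over an algebraically closed extension of $\kappa$. The lattice represented by a loop $g$ is logarithmic if and only if
$$\Ad(g^{-1})e+g^{-1}t\partial_tg\in\fl[[t]].$$
Let $\mathbb{G}_m\times L$ act on $\Gr_L$ by loop rotation and left translation. The condition says that $(1,e)$ lies in the Lie algebra of the stabilizer of the lattice. That Lie algebra then contains the Jordan components $(1,0)$ and $(0,e)$.

The fixed points of loop rotation form the disjoint union of the partial flag varieties $L\cdot t^\nu$, for $\nu$ dominant \cite{zh}. The regular nilpotent element $e$ has exactly one zero on each of them, namely $t^\nu$. The residue at $t^\nu$ has the class of $\nu$ in $\fc$. Hence, in the copy of $\Gr_L$ containing $z$, the point $z=t^{n\mu}$ is isolated in $Z$, and it lies in $Z_n$. We put $Z^1=\{z\}$ and let $Z^2$ be its complement in $Z\cap\GG_\kappa$.

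Next consider the linear form on $W\otimes\kappa((t))$ given by the coefficient of $t^0$ in the component of weight $\xi$. It vanishes on the image of $\theta=t\partial_t+e$, because $e$ lowers weights. It vanishes on $t^{1-nm}\Lambda$, whose component of weight $\xi$ is $t\kappa[[t]]$. It does not vanish on $b$, which is the image in $W$ of the generic vector $v$. Hence $z\notin C_n$.

Finally, on any affine scheme $\Spec R$ over $\GG_\kappa$ we have $\theta=t\partial_t+e$, independently of the lattice. The operator $i+e$ is invertible for $i\neq0$, and $e^w=0$ on $W$. So the inclusion of the constant terms is a quasi-isomorphism $(W\oplus W[-1])\otimes R\to\mathsf{C}(R)$, functorial in $R$. Therefore
$$\Gamma_{Z^1}\otimes B_n\simeq\Gamma_{Z^1}\otimes_k\Sch_{w-1,w-1}(W\oplus W[-1]),$$
and the last factor is non-zero by \eqref{eschur}.
\end{pf}

\noindent
Theorem~\ref{tcrit} now shows that $\QCoh(\Loc_G(\Dp))$ is not dualizable. With Section~\ref{s1}, this proves Theorem~\ref{ti1}.

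\section{Connections on an affine curve}\label{s5}

We now prove Theorem~\ref{ti2} by applying Theorem~\ref{tcrit} to $Y=\Loc_G(X)$. The sets $C_n$ will be empty, and escape to infinity will come from the instability of vector bundles on $\overline X$.

Since $G^\circ$ is not solvable, there is a non-trivial homomorphism $SL_2\to G$. Fix it, together with a faithful representation $V$ of $G$ of dimension $w$. Let $w_j$ be the multiplicity of the $SL_2$-weight $j$ in $V$, and let $m\geq1$ be the largest weight.

Choose a finite morphism $x:X\to\mathbb{A}^1$, and extend it to $\overline X\to\mathbb{P}^1$. Put
$$D=\overline X-X,\qquad x^*\infty=\sum_{p\in D}e_p\,p,\qquad s=1/x.$$
At each $p\in D$ choose a formal parameter $t$ with $s=t^{e_p}$. For a connection on the punctured disc at $p$, we write $\theta$ for the covariant derivative along $s\partial_s=e_p^{-1}t\partial_t$.

\subsection{A family of polar parts}

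Let $Y'(R)$ be the groupoid of pairs $(E,\VV)$, where $E\in Y(R)$ and $\VV$ is an extension of the associated bundle $V_E$ to a vector bundle on $\overline X_R$. By \cite{bl}, to give $\VV$ is to give a lattice $\Lambda=\Lambda_p$ at each $p\in D$. So $q:Y'\to Y$ is an ind-proper fibration with fiber $\prod_{p\in D}\Gr_{GL(V)}$.

As in Section~\ref{s4}, the condition $s^2\theta\Lambda_p\subset\Lambda_p$ is closed and finitely presented. When it holds, $s^2\theta$ induces an $R[[t]]$-linear endomorphism $\vartheta_p$ of $\Lambda_p/ts^2\Lambda_p$.

\begin{df}
The sub-prestack $Z\subset Y'$ consists of the points satisfying $s^2\theta\Lambda_p\subset\Lambda_p$ for all $p$, and for which there is a $\lambda\in R$ with the following property. Each $\Lambda_p/ts^2\Lambda_p$ is a direct sum of projective $R[[t]]/(ts^2)$-modules of ranks $w_j$, on which $\vartheta_p$ acts by the scalars $j(1+\lambda s^2)$.
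\end{df}

\noindent
This is a finitely presented closed sub-prestack. Indeed, $\lambda$ is determined by the coefficient of $s^2$ in the trace of $\vartheta_p^2$ at one puncture. The decomposition exists if and only if $\prod_j(\vartheta_p-j(1+\lambda s^2))=0$, where $j$ runs over the distinct weights, and the ranks of its terms are locally constant. In particular $\lambda$ is a function on $Z$. We let $Z_n\subset Z$ be the locus $\lambda=-n$.

\subsection{A twisted de Rham complex}

For $E\in Y(R)$ consider the connection $\nabla'=\nabla+m\,x\,dx$ on $V_E$, and put
$$K=\big[\,\Gamma(X_R,V_E)\xrightarrow{\ \nabla'\ }\Gamma(X_R,V_E\otimes\Omega^1_X)\,\big].$$
This complex of flat $R$-modules commutes with base change, so it defines an object $K$ of $\QCoh(Y)$. With $g$ the genus of $\overline X$, let
$$N=w(2g-2+|D|)+2(w-w_m)\deg x.$$
We have $N\geq0$ because $2w_m\leq w$. On $Y'$ we put
$$B_n=\Sch_{0,N}(\Gamma_{Z_n}\otimes q^*K).$$

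\begin{prop}\label{pglobal}\
\begin{enumerate}
\item[(1)] At a field valued point of $Z$, a non-zero element of $H^0(K)$ has order exactly $-m\lambda e_p$ at $p$, as a rational section of $\VV$. In particular $\lambda\in\mathbb{Q}$ at any point of $Z$ where $H^0(K)\neq0$.
\item[(2)] The object $B_n$ is dualizable in $\QCoh_Z(Y')$.
\item[(3)] On any affine scheme over $Y'$ we have $B_n=0$ for $n$ large.
\end{enumerate}
\end{prop}

\begin{pf}
We first work on an affine scheme $\Spec R$ over $Z$. The covariant derivative of $\nabla'$ along $s\partial_s$ is $\theta'=\theta-ms^{-2}$. Lift the decomposition of $\Lambda/ts^2\Lambda$ to a decomposition $\Lambda=\Lambda_{0}\oplus\Lambda_{1}$ of $R[[t]]$-modules, where $\Lambda_0$ corresponds to $j=m$ and $\Lambda_1$ to the other weights. Modulo $ts^2\Lambda$, the operator $s^2\theta'$ acts by $m\lambda s^2$ on $\Lambda_0$ and invertibly on $\Lambda_1$.

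Put $\Lambda^+=\Lambda_0\oplus s^{-2}\Lambda_1$. Then $\theta'(t^i\Lambda)\subset t^i\Lambda^+$ for all $i$. The graded map
\begin{equation}\label{egr}
t^i\Lambda/t^{i+1}\Lambda\longrightarrow t^i\Lambda^+/t^{i+1}\Lambda^+
\end{equation}
is the direct sum of multiplication by $m\lambda+i/e_p$ on the first summand and an isomorphism on the second. The leading term of a horizontal section lies in the kernel of \eqref{egr}, and (1) follows.

The lattices $\Lambda^+$ define a vector bundle $\VV^+$ on $\overline X_R$. The complex
$$K'=\mathbb{R}\Gamma\big(\overline X_R,\ \VV\xrightarrow{\ \nabla'\ }\VV^+\otimes\Omega^1_{\overline X}(D)\big)$$
is perfect, with Euler characteristic $-N$. The cone of $K'\to K$ has an exhaustive increasing filtration whose graded pieces are the complexes \eqref{egr}, for $p\in D$ and $i<0$. These are acyclic on $Z_n$, and also at every field valued point with $\lambda\notin\mathbb{Q}$. In particular
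$$\Gamma_{Z_n}\otimes K\simeq\Gamma_{Z_n}\otimes K'.$$
At a field valued point where $K'\simeq K$, the cohomology lies in degrees $0$ and $1$, and $\dim H^1=N+\dim H^0$. By \eqref{eschur}, at such a point
\begin{equation}\label{ejump}
\Sch_{0,N}(K')\neq0\quad\Longleftrightarrow\quad H^0(K)\neq0.
\end{equation}

By (1) and \eqref{ejump}, $\lambda$ takes only rational values on the support of the perfect complex $\Sch_{0,N}(K')$. This support is compact for the constructible topology, and the fibers of $\lambda$ over $\mathbb{Q}$ are constructible. So only finitely many values occur. Now (2) follows from Proposition~\ref{pschur}, applied to an affine scheme over $Y'$ and the ideals of $Z$ and $Z_n$.

For (3), fix $\Spec R\to Y'$. The divisor $x^*\infty$ is ample, so $\VV^\vee(h\,x^*\infty)$ is globally generated for some $h$. On every fiber, $\VV$ then embeds in a sum of copies of $\OO(h\,x^*\infty)$. If $mn>h$, no non-zero section of $\VV$ on a fiber vanishes along $mn\,x^*\infty$. By (1) and \eqref{ejump}, the fibers of $B_n$ at all field valued points are then zero. The restriction of $B_n$ to the subscheme $Z$ is perfect by Proposition~\ref{pschur}, so it is zero. As $B_n$ is supported on $Z$, we get $B_n=0$.
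\end{pf}

\subsection{Degenerations of Weber's equation}

For scalars $\beta$ and $\gamma$, let $\mathcal{W}(\beta,\gamma)$ be the $SL_2$-connection
$$d-\begin{pmatrix}x&\beta\\\gamma&-x\end{pmatrix}dx$$
on $\mathbb{A}^1$. For the trivial extension of the bundle to $\mathbb{P}^1$, the operator $s^2\theta$ induces at infinity the endomorphism
$$\vartheta=\begin{pmatrix}1&\beta s\\\gamma s&-1\end{pmatrix}\pmod{s^3},$$
whose square is $1+\beta\gamma s^2$.

More generally, consider an $SL_2$-bundle on $\mathbb{P}^1$ with a connection that is regular on $\mathbb{A}^1$. We say that it has \emph{\bfseries type $\lambda$} if $s^2\theta$ preserves the lattice at infinity and $\vartheta^2=1+2\lambda s^2$ modulo $s^3$. The eigenvalues of $\vartheta$ are then $\pm(1+\lambda s^2)$. Pulling back by $x$, and forming the associated $G$-connection and vector bundle, gives a point of $Z$ with parameter $\lambda$. We take for $\eta$ the point obtained in this way from $\mathcal{W}(1,2\lambda)$ over the field $k(\lambda)$, with the trivial extension.

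Let $R_n=k[\ep]_{(\ep)}$ and consider $\mathcal{W}(1,2\ep)$. Its leading term at infinity has the distinct eigenvalues $\pm1$. By the formal splitting lemma \cite[Section~11]{wa}, whose recursive proof only divides by the difference of these eigenvalues, we can write
$$R_n[[s]]^2=\Lambda_+\oplus\Lambda_-,$$
with $\Lambda_\pm$ of rank one and stable under $s^2\theta$. On $\Lambda_\pm$ we have $\vartheta=\pm(1+\ep s^2)$. The lattice
$$s^{-n}\Lambda_+\oplus s^{n}\Lambda_-$$
thus extends $\mathcal{W}(1,2\ep)$ to an $SL_2$-bundle $\mathcal{E}_n$ on $\mathbb{P}^1_{R_n}$ of type $\ep-n$. We let $\sigma_n$ be the corresponding point of $Z(R_n)$.

\begin{prop}\label{pweber}
These data, with $C_n=\varnothing$, satisfy conditions {\em (a)} and {\em (c)} of Theorem~\ref{tcrit}.
\end{prop}

\begin{pf}
For (a) we work over an algebraic closure of $k(\ep)$, and put $\lambda=\ep-n$. Write $\mathcal{E}_n=\OO(a)\oplus\OO(-a)$ with $a\geq0$. The connection takes values in $\mathcal{E}_n\otimes\Omega^1(3\infty)=\mathcal{E}_n(1)$.

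If $a>0$, the induced linear map $\OO(a)\to\OO(1-a)$ vanishes, so $\OO(a)$ is preserved by the connection. Then $\vartheta$ acts on it by $\pm(1+\lambda s^2)$, and its residue at infinity is $\pm\lambda$. This is impossible, since the residue theorem forces that residue to be an integer.

So $\mathcal{E}_n$ is trivial, and its connection is $d-(xA_1+A_0)\,dx$ with $A_0,A_1\in\mathfrak{sl}_2$. The equation $(A_1+sA_0)^2=1+2\lambda s^2$ gives
$$A_1^2=1,\qquad A_0A_1+A_1A_0=0,\qquad A_0^2=2\lambda.$$
After a constant change of basis, $A_1$ is diagonal and $A_0$ is off-diagonal with entries $1$ and $2\lambda$. Thus $\mathcal{E}_n$ is $\mathcal{W}(1,2\lambda)$ with its trivial extension, which proves (a).

For (c), the connection $y=q(z)$ is induced by $\mathcal{W}(1,0)$, which is upper triangular. A vector $v\in V$ of weight $m$ satisfies $\nabla v=-m\,x\,dx\cdot v$. So $v$ is horizontal for $\nabla'$, and $H^0(y^*K)\neq0$.

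By Proposition~\ref{pglobal}(1), the function $\lambda$ takes only rational values on $Z\cap\GG_\kappa$. It is therefore locally constant on the intersection of this set with each $\GG_i$. We take for $Z^1$ the locus $\lambda=-n$, which contains $z$, and for $Z^2$ its complement.

The restriction of $q^*K$ to $\GG_\kappa$ is the constant sheaf $\OO\otimes_\kappa y^*K$. The complex $y^*K$ is perfect, because it agrees with $K'$ at the point $z$ of $Z_n$. So (c) holds with $H=\Sch_{0,N}(y^*K)$, which is non-zero by \eqref{eschur}.
\end{pf}

\noindent
Condition (b) is Proposition~\ref{pglobal}(3). Theorem~\ref{tcrit} therefore applies, and this completes the proof of Theorem~\ref{ti2}.

\end{document}
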